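\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Blow-up induced by cross-diffusion]{Finite-time blow-up in a
Keller--Segel system with additional cross-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The parabolic-parabolic Keller--Segel system with an additional cross-diffusion
term in the signal equation was proposed as a chemotaxis model without blow-up.
It is shown that its smooth solutions can nevertheless become singular in finite
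time. This happens in every space dimension $d\ge5$ if the relaxation time of the
signal is large, and for every relaxation time if $d$ is large. The domain, the
cross-diffusion parameter, and the signal production exponent are arbitrary. In
particular, cross-diffusion can cause blow-up in a system whose solutions are global
and bounded without it. The cell density and the entropy stay bounded, while the
density becomes discontinuous and the signal diverges logarithmically. The proof
combines a topological construction of a self-similar profile with maximal
regularity estimates for the linearized equations.
\end{abstract}

\maketitle

\section{Introduction}

The Keller--Segel equations \cite{KeSe70,Pat53} model cells that move up the gradient
of a chemical which they secrete themselves. In two and more space dimensions, this
feedback can make the cell density unbounded in finite time \cite{JaLu92,Win13}.
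Hittmeir and J\"ungel \cite{HiJu11} proposed to rule out such a collapse by adding
a small cross-diffusion term to the equation for the chemical. This paper addresses
the question whether the modified equations are really free of singularities. We show
that in high dimensions they are not, and that the added term can create a singularity
in a system which has none without it.

The cell density $\rho(x,t)$ and the signal concentration $c(x,t)$ satisfy
\begin{equation}\label{1.eq}
  \pa_t\rho=\diver(\na\rho-\rho\na c),\quad
  \eps\pa_t c=\Delta c+\delta\Delta\rho-c+\rho^\alpha\quad\mbox{in }\Omega,\ t>0,
\end{equation}
in a bounded domain $\Omega\subset\R^d$ with smooth boundary, together with
\begin{equation}\label{1.bic}
  \na\rho\cdot\nu=\na c\cdot\nu=0\quad\mbox{on }\pa\Omega,\ t>0,\quad
  \rho(0)=\rho^0,\ c(0)=c^0\quad\mbox{in }\Omega.
\end{equation}
Here $\eps>0$ is the relaxation time of the signal, $\delta>0$ is the cross-diffusion
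parameter, and $\alpha>0$. In the variables $(u,c)$ with $u=\delta\rho$, the diffusion
matrix is
\begin{equation}\label{1.A}
  A(u)=\begin{pmatrix}1&-u\\ 1/\eps&1/\eps\end{pmatrix}.
\end{equation}
Its trace and determinant are positive for $u\ge0$, so smooth positive initial data
give rise to a unique maximal smooth solution \cite{Ama93}. The purpose of the term
$\delta\Delta\rho$ is to produce the entropy identity
\begin{equation}\label{1.ent}
  \frac{d}{dt}\int_\Omega\Big(\rho(\log\rho-1)+\frac{\eps}{2\delta}c^2\Big)dx
  +\int_\Omega\Big(4|\na\sqrt\rho|^2+\frac{|\na c|^2+c^2}{\delta}\Big)dx
  =\frac1\delta\int_\Omega\rho^\alpha c\,dx.
\end{equation}

Entropy estimates of this kind yield global weak solutions in two dimensions
\cite{HiJu11,BCJ20} and, for suitable nonlinear diffusion terms, in three dimensions
\cite{CHJ12}. These works also give $L^\infty$ bounds in the parabolic-elliptic case
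$\eps=0$, which reduces to a scalar quasilinear equation. For $\eps>0$, there is no
such reduction. Braukhoff, Raithel, and Zamponi \cite{BRZ22} proved partial H\"older
regularity for the two-dimensional model, which leaves room for a singular set.
J\"ungel, Leingang, and Wang \cite{JLW20} justified the limit $\delta\to0$ for
$d\le3$, locally in time if $\eps>0$. On the basis of simulations, they suggested that
blow-up occurs for $\delta>0$ when $\alpha>2/d$. To our knowledge, no smooth solution
to \eqref{1.eq} with $\delta>0$ has been shown to break down, for any choice of
$d$, $\eps$, and $\alpha$. Singular solutions to quasilinear parabolic systems are
known \cite{StJo95,Moo17}, but in those examples the coefficients are designed to fit
a prescribed solution.

We prove two results. The first one concerns the principal part of \eqref{1.eq},
that is, the system without the terms $-c+\rho^\alpha$. It is solved by
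$\delta\rho=R(y)$ and $c=S(y)-\gamma\log(T-t)$, with $y=x/\sqrt{T-t}$, if
\begin{equation}\label{1.prof}
  \diver(\na R-R\na S)=\tfrac12y\cdot\na R,\quad
  \Delta S+\Delta R=\eps\big(\gamma+\tfrac12y\cdot\na S\big)\quad\mbox{in }\R^d.
\end{equation}

\begin{theorem}[Self-similar profile]\label{thm.prof}
There is an absolute constant $N$ with the following property. Let $\eps>0$ and
\begin{equation}\label{1.cond}
  d\ge5,\quad(1+\eps)d\ge N.
\end{equation}
Then there exist $\gamma>0$, $M>1$, and radially symmetric functions
$R,S\in C^\infty(\R^d)$ solving \eqref{1.prof} such that $\inf R>0$, $R(0)\le1$, and,
for $|y|\ge1$,
\begin{equation}\label{1.asym}
  |R-M|+\big|S+2\gamma\log|y|\big|\le C|y|^{-2},\quad
  |y||\na(R,S)|+|y|^2|\na^2(R,S)|\le C.
\end{equation}
\end{theorem}

Condition \eqref{1.cond} holds in each dimension $d\ge5$ for large $\eps$. It holds
for all $\eps>0$, including the value $\eps=1$ of \cite{JLW20}, if $d$ is large.

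The following heuristic picture guides the proof. Consider a small ball that is almost
free of cells and in which the signal is far below its ambient value. This hole is
filled from outside like a melting ball of ice \cite{HeVe97}, with the signal deficit
in the role of the latent heat. Seen from a distance, it is a point sink for the signal.
In similarity variables, such a sink moves the ambient state in the direction
$-A(M)^{-d/2}e_2$. For large $M$, the eigenvalues of $A(M)$ are complex, with arguments
$\pm\theta$ and $0<\theta<\pi/2$. The density component of this vector is then a
positive multiple of $-\sin(d\theta/2)$. If $d\le4$, the sink depletes the ambient
density. If $d\ge5$, we can choose $d\theta/2$ to be an odd multiple of $\pi$. Then the
sink leaves the ambient density unchanged and \emph{raises} the ambient signal, which
may compensate for the signal that leaks into the hole. We turn these two balances into
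sign conditions on the sides of a rectangle of parameters and apply the
Poincar\'e--Miranda theorem. Complex coefficients are a known source of irregularity
for linear equations; they appear, also from dimension five on, in the elliptic
counterexample of Maz'ya, Nazarov, and Plamenevskii \cite{MNP85}.

The second and main result states that this singularity occurs in the full problem.

\begin{theorem}[Finite-time blow-up]\label{thm.blow}
Assume \eqref{1.cond} and let $R$, $S$, $\gamma$ be as in Theorem \ref{thm.prof}.
Let $\delta>0$ and $\alpha>0$, let $\Omega\subset\R^d$ be a bounded domain with smooth
boundary, and let $x_0\in\Omega$. Furthermore, let
$\bar\rho,\bar c\in C^\infty(\overline\Omega)$ be positive with vanishing normal
derivatives, $1\le q<d$, and $\zeta>0$. Then there exist $T\in(0,\zeta)$ and positive
functions $\rho^0,c^0\in C^\infty(\overline\Omega)$ with
$$
  \|(\rho^0-\bar\rho,c^0-\bar c)\|_{W^{1,q}(\Omega)}<\zeta
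$$
such that the solution to \eqref{1.eq}--\eqref{1.bic} is smooth in
$\overline\Omega\times[0,T)$ and has the following properties, where
$\ell=(|x-x_0|^2+T-t)^{1/2}$:
\begin{enumerate}[\rm(i)]
\item $1/C\le\rho\le C$ and $|\na(\rho,c)|\le C/\ell$ in $\Omega\times[0,T)$.
\item For $x$ in a neighborhood of $x_0$ and $0\le t<T$,
$$
  \bigg|\delta\rho-R\bigg(\frac{x-x_0}{\sqrt{T-t}}\bigg)\bigg|
  +\bigg|c-\gamma\log\frac{1}{T-t}-S\bigg(\frac{x-x_0}{\sqrt{T-t}}\bigg)\bigg|\le C\ell.
$$
\end{enumerate}
In particular, $c(x_0,t)\to\infty$ as $t\to T$, and $\rho$ has no limit at $(x_0,T)$.
\end{theorem}

All terms in the integrals of \eqref{1.ent} have bounded integrals up to time $T$, so
the entropy does not detect this singularity. The usual extensibility criterion for
chemotaxis systems, namely that $\|\rho(t)\|_{L^\infty(\Omega)}$ must become unbounded,
fails as well. The total mass can be arbitrarily small, and there is no restriction on
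$\alpha$. If $\eps=1$, $\alpha<2/d$, and $\delta=0$, all solutions are global and
bounded in every dimension, by a theorem of Liu and Tao \cite{LiTa16}. For large $d$
and any $\delta>0$, Theorem \ref{thm.blow} provides blow-up data arbitrarily close to
each smooth positive state. In this range, the blow-up is caused by the term that was
meant to prevent it.

Theorem \ref{thm.blow} is proved by correcting a truncated self-similar solution.
The linearized equations have only finitely many unstable directions, and these are
removed by the choice of the initial data. This strategy is well known for semilinear
equations; see, e.g., \cite{CRS19}. Since our system is quasilinear and has no maximum
principle, we implement it with maximal $L^p$ regularity. No spectral information
about the profile is needed.

Our results do not cover the dimensions $d\le4$, which include the biologically
relevant ones, nor the bounded set of pairs $(d,\eps)$ with $d\ge5$ that violate
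\eqref{1.cond}. We have not computed $N$, for which the proof gives a very large value,
and we do not claim that the blow-up is stable.

Sections \ref{sec.prof} and \ref{sec.blow} contain the proofs of Theorems
\ref{thm.prof} and \ref{thm.blow}, respectively. In Section \ref{sec.low}, we show that
no such profile exists in two dimensions. Auxiliary results are collected in the
Appendix.


\section{Proof of Theorem \ref{thm.prof}}\label{sec.prof}

We set $n=d/2-1\ge3/2$. In Steps 2--6, $C$ denotes absolute constants. The symbol
$o(1)$ denotes quantities that tend to zero as $(1+\eps)d\to\infty$, uniformly in all
other parameters once the constant $\eta$ below is fixed. The number $N$ is chosen last.

{\em Step 1: Radial equations.} We regard $R$ and $S$ as functions of $s=|y|^2/4$.
For radial functions, $\frac12y\cdot\na f=sf'$ and
$\diver(g\na f)=s^{-n}(s^{n+1}gf')'$. We introduce
$$
  P=s^{n+1}R',\quad Q=s^{n+1}S',\quad J=P-RQ,\quad K=P+Q.
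$$
Then \eqref{1.prof} becomes, for $s>0$,
\begin{equation}\label{2.ode}
  J'=P,\quad K'=\eps(\gamma s^n+Q),\quad R'=\frac{P}{s^{n+1}},\quad\mbox{where }
  P=\frac{J+RK}{1+R},\ \ Q=\frac{K-J}{1+R}.
\end{equation}
We look for a solution of polynomial growth whose fluxes $J$ and $K$ vanish at $s=0$.
For large $s$, it is better to use $\widetilde J=J-\gamma s^nR$,
$\widetilde K=K+\gamma s^n$, and $\widetilde Q=Q+\gamma s^n$. They satisfy
\begin{equation}\label{2.tilde}
\begin{aligned}
  &\widetilde J'=\Big(1-\frac\gamma s\Big)P-n\gamma s^{n-1}R,\quad
  \widetilde K'=\eps\widetilde Q+n\gamma s^{n-1},\\
  &P=\frac{\widetilde J+R\widetilde K}{1+R},\quad
  \widetilde Q=\frac{\widetilde K-\widetilde J}{1+R}.
\end{aligned}
\end{equation}

{\em Step 2: Choice of the parameters.} Let $\eta\in(0,1)$ be a small absolute constant,
to be fixed in Steps 3 and 4, and set
$$
  \phi_0=\frac1{40},\quad\sigma=\frac{\eta}{12+\eta},\quad\tau_0=\frac{12}{\sigma}.
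$$
Let $\Theta$ be the largest odd multiple of $\pi$ that is smaller than
$d\pi/4=(n+1)\pi/2$. Since $d\ge5$, we have $\Theta\ge\pi$ and
$\pi/4\le d\pi/4-\Theta\le2\pi$, and hence $\Theta\ge d\pi/12$. Therefore,
$\theta_1:=(\Theta-\phi_0)/(n+1)$ satisfies
\begin{equation}\label{2.theta}
  \theta_1\ge\frac12,\quad0<\frac\pi2-\theta_1\le\frac{7}{n+1}.
\end{equation}
For $\theta\in[\theta_1,\pi/2)$ and $\tau\in[1,\tau_0]$, we define
$$
  \mu=\frac{1+\eps}{2\cos\theta},\quad L=\frac\mu\eps,\quad M=\mu L-1,\quad
  b=\tau n\,\frac{\log\mu}{\mu}.
$$
The eigenvalues of $A(M)$ are then $Le^{\pm\ii\theta}$. By \eqref{2.theta},
\begin{equation}\label{2.muL}
  \sin\theta\ge\frac25,\quad\mu\ge\frac{(1+\eps)d}{28},\quad
  L\ge\max\Big\{\frac12,\frac n{14}\Big\}.
\end{equation}
Thus $\mu$ and $M$ are large if $N$ is large.

Our free parameters are $(\phi,\tau)\in\mathcal R:=[-\phi_0,\phi_0]\times[1,\tau_0]$.
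They determine $\theta$ through
\begin{equation}\label{2.phase}
  (n+1)\theta-b=\Theta+\phi.
\end{equation}
Indeed, as $\mu>e$, the left-hand side is strictly increasing in $\theta$. It is smaller
than $\Theta-\phi_0$ at $\theta_1$ and tends to $d\pi/4>\Theta+\phi_0$ as
$\theta\to\pi/2$. Hence \eqref{2.phase} has a unique solution, which is continuous in
$(\phi,\tau)$. From \eqref{2.phase}, the definition of $b$, and $\Gamma(n+1)\ge(n/e)^n$,
\begin{equation}\label{2.b}
  b\le7,\quad\frac1\mu\le\frac bn=o(1),\quad\frac{b^n}{\Gamma(n+1)}=o(1).
\end{equation}
Finally, we define $\gamma$, the matching point $s_b$, and the flux scale $\kappa$ by
\begin{equation}\label{2.kappa}
  \gamma=\frac{\eta Lb^n}{\Gamma(n)},\quad s_b=Lb,\quad
  \kappa=\eps\gamma\Gamma(n+1)L^{n+1}=\eta n(1+M)s_b^n.
\end{equation}
Note that $\eps s_b=\tau n\log\mu$.

{\em Step 3: Outer solution.} We solve \eqref{2.ode} for $s\ge s_b$. Let
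$$
  s=L\xi,\quad\widetilde J=\kappa Lj,\quad\widetilde K=\kappa k,\quad1+R=(1+M)(1+r),
$$
and abbreviate
$$
  m=\frac kL-j,\quad p=k-\frac{m}{\mu(1+r)}.
$$
Then $P=\kappa p$ and $\widetilde Q=\kappa m/(\mu(1+r))$. Equations \eqref{2.tilde} and
the equation for $R$ turn into
\begin{equation}\label{2.jkr}
\begin{aligned}
  \frac{dj}{d\xi}&=p-\frac{\eta b^n}{\Gamma(n)}\frac p\xi
  -\frac{\xi^{n-1}}{\Gamma(n)}\Big(1-\frac1{\mu L}+r\Big),\\
  \frac{dk}{d\xi}&=\frac{m}{1+r}+\frac{\xi^{n-1}}{\mu\Gamma(n)},\qquad
  \frac{dr}{d\xi}=\eta nb^n\frac{p}{\xi^{n+1}}.
\end{aligned}
\end{equation}
Since $1/L+1/\mu=2\cos\theta$, we can define a complex number $\omega$ by
\begin{equation}\label{2.omega}
  \frac1\omega=e^{\ii\theta}-\frac1L=\frac1\mu-e^{-\ii\theta}.
\end{equation}
It holds that $\im\omega=-|\omega|^2\sin\theta$, and \eqref{2.muL} gives
\begin{equation}\label{2.omega2}
  \tfrac13\le|\omega|\le\tfrac52,\quad\im\omega<0,\quad|\omega|\le8|\im\omega|.
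\end{equation}
For real $j$, $k$, and $r$, identity \eqref{2.omega} shows that the first two equations
in \eqref{2.jkr} are equivalent to the following equation for $z=k+\omega j$:
\begin{equation}\label{2.z}
  \frac{dz}{d\xi}=e^{-\ii\theta}z+e^{\ii\theta}\frac{\xi^{n-1}}{\Gamma(n)}+\omega G,\quad
  G=e^{-\ii\theta}\frac{rm}{1+r}-\frac{\eta b^n}{\Gamma(n)}\frac p\xi
  -\frac{\xi^{n-1}}{\Gamma(n)}r.
\end{equation}
If $G$ is dropped, \eqref{2.z} is solved in $\re\xi\ge0$ by
$$
  z_0(\xi)=-\frac{e^{2\ii\theta}}{\Gamma(n)}\int_0^\infty e^{-v}
  (\xi+ve^{\ii\theta})^{n-1}dv.
$$

Because $\cos\theta$ may be small, integration along the real axis would lose large
factors. We therefore work in the half-plane $H=\{\re\xi\ge b\}$ and integrate in the
direction $e^{\ii\theta}$. We use the weights
$$
  w(t)=\frac1{\Gamma(n)}\int_0^\infty e^{-v}(t+v)^{n-1}dv,\quad
  h(t)=nb^n\int_t^\infty\frac{w(v)}{v^{n+1}}dv,\quad
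  g(t)=\mathbf 1_{[b,2b]}(t)+\frac1n.
$$
Lemma \ref{lem.w} in the Appendix states that $w(t)\ge t^{n-1}/\Gamma(n)$ and, for
$t\ge b$ and $\xi\in H$,
\begin{equation}\label{2.weights}
  h(t)+\frac{b^n}{\Gamma(n)t}\le Cg(t),\quad
  \int_0^\infty e^{-v}(gw)(|\xi+ve^{\ii\theta}|)dv\le Cw(|\xi|).
\end{equation}
Let $\mathcal B$ be the set of pairs $(z,r)$ of functions that are continuous in $H$,
holomorphic in its interior, and satisfy $r(\bar\xi)=\overline{r(\xi)}$ and
$$
  \|z\|:=\sup_H\frac{|z(\xi)|}{w(|\xi|)}\le2,\quad
  \|r\|:=\sup_H\frac{|r(\xi)|}{h(|\xi|)}\le\sqrt\eta.
$$
Note that $\|z_0\|\le1$ and that $|r|\le1/4$ for small $\eta$. Given
$(z,r)\in\mathcal B$, we define $j$ and $k$ by $z(\xi)=k(\xi)+\omega j(\xi)$ and
$\overline{z(\bar\xi)}=k(\xi)+\bar\omega j(\xi)$. These functions are holomorphic and
real on the real axis. By \eqref{2.omega2}, the functions $j$, $k$, $m$, and $p$ are
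bounded by $C\|z\|w(|\xi|)$. We map $(z,r)$ to
\begin{align*}
  \widehat z(\xi)&=z_0(\xi)-e^{\ii\theta}\omega\int_0^\infty e^{-v}
  G(\xi+ve^{\ii\theta})dv,\\
  \widehat r(\xi)&=-\eta nb^n\xi^{-n}\int_1^\infty p(t\xi)t^{-n-1}dt.
\end{align*}
The first bound in \eqref{2.weights} gives $|G|\le C(\|r\|+\eta)gw$. The second one
then yields
\begin{equation}\label{2.self}
  \|\widehat z-z_0\|\le C(\|r\|+\eta),\quad\|\widehat r\|\le C\eta.
\end{equation}
In the same way, two elements of $\mathcal B$ satisfy
\begin{align*}
  \|\widehat z_1-\widehat z_2\|&\le C\sqrt\eta\|z_1-z_2\|+C\|r_1-r_2\|,\\
  \|\widehat r_1-\widehat r_2\|&\le C\eta\big(\|z_1-z_2\|+\|r_1-r_2\|\big).
\end{align*}
For small $\eta$, the map is thus a contraction of $\mathcal B$ with respect to the norm
$\sqrt\eta\|z\|+\|r\|$. Its fixed point solves \eqref{2.z} and the equation for $r$,
so it gives a real solution to \eqref{2.jkr} on $[b,\infty)$. By \eqref{2.self},
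$\|z-z_0\|\le C\eta$. The Picard iterates starting from $(z_0,0)$ are jointly continuous
in $(\xi-b,\phi,\tau)$ by dominated convergence, and they converge uniformly with
respect to $(\phi,\tau)$. Hence $z(b)$ and $r(b)$ are continuous on $\mathcal R$.
Finally, $|r|\le1/4$ shows that
\begin{equation}\label{2.R}
  M/2\le R\le2(1+M)\quad\mbox{for }s\ge s_b.
\end{equation}

{\em Step 4: Values at the matching point.} Since $z_0(0)=-e^{\ii(n+1)\theta}$, the
variation-of-constants formula and $b\le7$ give
$$
  \big|z_0(b)+e^{\ii(n+1)\theta}\exp(be^{-\ii\theta})\big|\le\frac{Cb^n}{\Gamma(n+1)}.
$$
By \eqref{2.theta}, $|be^{-\ii\theta}+\ii b|\le7b/n$. Using \eqref{2.b},
\eqref{2.phase}, and $e^{\ii\Theta}=-1$, we obtain $z_0(b)=e^{\ii\phi}+o(1)$.
Furthermore,
$$
  \widehat J:=\frac{J(s_b)}{\kappa L}=j(b)+\frac{b^n}{\Gamma(n+1)}\frac{R(s_b)}{1+M},
  \quad\widehat K:=\frac{K(s_b)}{\kappa}=k(b)-\frac{b^n}{\mu\Gamma(n+1)}.
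$$
Hence $|\widehat K+\omega\widehat J-e^{\ii\phi}|\le C\eta+o(1)$. We now fix $\eta$ so
small that this is at most $\phi_0/2$ for large $N$. The imaginary part gives
$$
  |\widehat J\im\omega-\sin\phi|\le\phi_0/2.
$$
By \eqref{2.omega2}, it follows that $|\omega\widehat J|\le12\phi_0$, and thus
$|\widehat K-1|\le1/2$. It also follows that $\widehat J<0$ if $\phi=\phi_0$ and
$\widehat J\ge1/300$ if $\phi=-\phi_0$. On the other hand, \eqref{2.kappa} and
\eqref{2.R} imply that $s_b^{n+1}R(s_b)/(\kappa L)\le2b/(\eta n)=o(1)$. We have shown
that
\begin{align}
  &\kappa/2\le K(s_b)\le2\kappa\quad\mbox{for all }(\phi,\tau)\in\mathcal R,\label{2.Kb}\\
  &J(s_b)<0\quad\mbox{if }\phi=\phi_0,\qquad
  J(s_b)>s_b^{n+1}R(s_b)\quad\mbox{if }\phi=-\phi_0.\label{2.Jb}
\end{align}

{\em Step 5: Inner solution and the sign of $J(0)$.} Let $f_+=\max\{f,0\}$. We continue
the solution from $s_b$ towards $s=0$ by the truncated system
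\begin{equation}\label{2.trunc}
  J'=P_+,\quad K'=\eps(\gamma s^n+Q),\quad R'=\frac{P_+}{s^{n+1}},\quad
  P=\frac{J+R_+K}{1+R_+},\quad Q=\frac{K-J}{1+R_+}.
\end{equation}
The right-hand side is locally Lipschitz continuous for $s>0$, and
$|P|,|Q|\le|J|+|K|$. Therefore, the solution exists on $(0,s_b]$, and $J$ and $K$ are
Lipschitz continuous up to $s=0$, uniformly in $(\phi,\tau)$. Consequently, $J(0)$ and
$K(0)$ are continuous functions on $\mathcal R$. Both $J$ and $R$ are nondecreasing.
We claim that
\begin{equation}\label{2.pos}
  \mbox{if }J(0)\le0,\quad\mbox{then }R>0\mbox{ and }J\le s^{n+1}R\mbox{ in }(0,s_b].
\end{equation}
Otherwise, if $R$ has a zero, let $s_1>0$ be the largest one. In $(0,s_1]$, we have
$R\le0$ and $J'=J_+$, so that $J(s_1)\le0$. In $[s_1,s_b]$, we have $P_+\le J_++R|K|$.
Gronwall's lemma, applied to $J_++R$, gives $R=0$ in $[s_1,s_b]$, contradicting
\eqref{2.R}. Hence $R>0$, and
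$J(s)=J(0)+\int_0^st^{n+1}R'(t)dt\le s^{n+1}R(s)$, which proves \eqref{2.pos}.
Together with \eqref{2.Jb}, we conclude that
\begin{equation}\label{2.sides}
  J(0)<0\quad\mbox{if }\phi=\phi_0,\qquad J(0)>0\quad\mbox{if }\phi=-\phi_0.
\end{equation}

{\em Step 6: The hole and the sign of $K(0)$.} Throughout this step, we assume that
$J(0)=0$. Then $R>0$ and $0\le J\le s^{n+1}R$ in $(0,s_b]$. Let $s_e$ be the smallest
number in $[\sigma s_b,s_b]$ such that $K\ge\kappa/4$ in $[s_e,s_b]$; see \eqref{2.Kb}.
We first show that the density is very small at $s_e$:
\begin{equation}\label{2.hole}
  R(s_e)\le\min\Big\{1,\frac{\gamma}{2s_b}\Big\}.
\end{equation}
In $[s_e,s_b]$, we have $P\ge RK/(1+R)>0$ and $Q\le K/(1+R)$. Therefore,
$$
  K'\le\eps\gamma s^n+\eps s_b^{n+1}(\log R)',\quad
  (R+\log R)'\ge\frac{\kappa}{4s^{n+1}}.
$$
Either $K(s_e)=\kappa/4$ or $s_e=\sigma s_b$. In the first case, we integrate the first
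inequality. Since $\eps\gamma s_b^{n+1}/(n+1)=\kappa b^{n+1}/\Gamma(n+2)\le\kappa/8$
for large $N$, we find that
$$
  \log\frac{R(s_b)}{R(s_e)}\ge\frac{\kappa}{8\eps s_b^{n+1}}
  =\frac{\eta(1+M)}{8\tau\log\mu}\ge\frac{\eta\mu L}{8\tau_0\log\mu}=:D.
$$
In the second case, we integrate the second inequality and use
$\sigma^{-n}-1\ge12/\eta$:
$$
  \log\frac{R(s_b)}{R(s_e)}\ge\frac{\eta(1+M)}{4}(\sigma^{-n}-1)-R(s_b)\ge1+M\ge D.
$$
In both cases, $R(s_e)\le2\mu Le^{-D}$. By \eqref{2.b} and $\Gamma(n)\le n^{n-1}$,
$$
  \frac{\gamma}{s_b}=\frac{\eta b^{n-1}}{\Gamma(n)}\ge\eta\mu^{1-n}.
$$
So \eqref{2.hole} holds if $D\ge\log(4\mu^nL/\eta)$. By \eqref{2.muL}, this logarithm
is at most $CL\log\mu$. Since $\mu/(\log\mu)^2\to\infty$ as $\mu\to\infty$, the
condition is satisfied for large $N$.

It follows from \eqref{2.hole} that $R\le1$ and $J\le\gamma s^n/2$ in $(0,s_e]$, whence
$K'\ge\eps K/(1+R)+\eps\gamma s^n/2$ there. Consequently,
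\begin{equation}\label{2.Kpos}
  \mbox{if }K(0)\ge0,\quad\mbox{then }K>0\mbox{ in }(0,s_b]\mbox{ and }
  K'\ge\frac\eps2(K+\gamma s^n)\mbox{ in }(0,s_e].
\end{equation}
We now prove that, whenever $J(0)=0$,
\begin{equation}\label{2.topbot}
  K(0)>0\quad\mbox{if }\tau=1,\qquad K(0)<0\quad\mbox{if }\tau=\tau_0.
\end{equation}

Let $\tau=1$ and suppose that $K(0)\le0$. As $K'\le\eps K_++\eps\gamma s^n$ and
$e^{\eps s_b}=\mu^n$,
$$
  K(s_b)\le\eps\gamma e^{\eps s_b}\int_0^\infty s^ne^{-\eps s}ds
  =\kappa\mu^{-n-1}e^{\eps s_b}=\frac\kappa\mu,
$$
which contradicts \eqref{2.Kb}.

Let $\tau=\tau_0$ and suppose that $K(0)\ge0$. Then $\eps s_e\ge12n\log\mu$ and
$\sigma b/2\ge(n+1)/\mu$. We integrate the inequality in \eqref{2.Kpos}, keeping only the
source on $(0,s_e/2)$, and use $\Gamma(n+2)\le(n+1)^{n+1}$:
$$
  K(s_e)\ge\frac{\eps\gamma}{2}e^{\eps s_e/4}\frac{(s_e/2)^{n+1}}{n+1}
  \ge\frac\kappa2\mu^{3n}\frac{(\sigma b/2)^{n+1}}{\Gamma(n+2)}
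  \ge\frac\kappa2\mu^{2n-1}\ge\frac\kappa2\mu^2.
$$
However, $K'\ge-\eps J/(1+R)\ge-\eps s^{n+1}$ in $[s_e,s_b]$, and therefore
$$
  K(s_e)\le2\kappa+\eps s_b^{n+2}=\kappa\Big(2+\frac{b^2}{\eta n}\Big)=\kappa(2+o(1)).
$$
This is a contradiction for large $N$, and \eqref{2.topbot} is proved.

{\em Step 7: End of the proof.} From now on, constants may depend on $d$ and $\eps$.
By \eqref{2.topbot} and compactness, the function
$$
  K(0)+\Lambda\Big(\frac{1+\tau_0}{2}-\tau\Big)|J(0)|
$$
is positive on the side $\tau=1$ of $\mathcal R$ and negative on the side $\tau=\tau_0$
if $\Lambda$ is large. The function $J(0)$ has opposite signs on the other two sides by
\eqref{2.sides}. The Poincar\'e--Miranda theorem \cite{Mir40} provides a common zero of
these two continuous functions. Thus $J(0)=K(0)=0$ for some $(\phi,\tau)\in\mathcal R$.

For these parameters, \eqref{2.pos} and \eqref{2.Kpos} show that $R>0$ and $P>0$ in
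$(0,s_b]$. So the truncation in \eqref{2.trunc} is inactive, and we have solved
\eqref{2.ode} on $(0,\infty)$. We define $S$, up to a constant, by $S'=Q/s^{n+1}$.
Gronwall's lemma gives $|J|+|K|\le Cs^{n+1}$ in $(0,s_b]$, so $R'$ and $S'$ are bounded
there. Moreover, $R'\le(J+RK)/s^{n+1}\le CR$, which implies that $R(0)>0$. Hence
$\inf R>0$ by \eqref{2.R}, and $R(0)\le1$ by \eqref{2.hole}.

As functions of $y$, $R$ and $S$ belong to $C^1(\R^d)$ and solve \eqref{1.prof} outside
the origin. Thus they are weak solutions in $\R^d$. We write the system as
$$
  \Delta(R+S)=\eps\big(\gamma+\tfrac12y\cdot\na S\big),\quad
  \diver\big((1+R)\na R\big)=\diver\big(R\na(R+S)\big)+\tfrac12y\cdot\na R.
$$
Scalar elliptic regularity, applied alternately to these two equations, shows that
$R$ and $S$ are smooth.

Finally, $w(t)\le Ct^{n-1}$ and $h(t)\le C/t$ for $t\ge b$. By Step 3, the functions
$R-M$, $sR'=P/s^n$, and $sS'+\gamma=\widetilde Q/s^n$ are holomorphic in $\re s>s_b$ and
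of order $O(1/|s|)$. By Cauchy's estimate, their derivatives are $O(s^{-2})$ as
$s\to\infty$ on the real axis. This gives \eqref{1.asym} for a suitable choice of the
additive constant in $S$, and the proof is complete.


\section{Proof of Theorem \ref{thm.blow}}\label{sec.blow}

We translate the singular point $(x_0,T)$ to the origin, so that we work with negative
times and $\ell=(|x|^2+|t|)^{1/2}$. We write $B_a$ for the ball of radius $a$ around the
origin and $W^{2,1}_p$ for the usual parabolic Sobolev space.

{\em Step 1: Preparations.} In terms of $U=(U_1,U_2)=(\delta\rho,c)$, system
\eqref{1.eq} reads as
\begin{equation}\label{3.eq}
  \cP(U):=\pa_tU-\diver(A(U_1)\na U)=f(U):=\frac1\eps
  \Big(\Big(\frac{U_1}{\delta}\Big)^\alpha-U_2\Big)e_2.
\end{equation}
For any two functions $W$ and $V$,
\begin{equation}\label{3.lin}
\begin{aligned}
  \cP(W+V)&=\cP(W)+(\pa_t-\cL_W)V+\diver(V_1\na V_2)e_1,\\
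  \cL_WV&:=\diver(A(W_1)\na V)-\diver(V_1\na W_2)e_1.
\end{aligned}
\end{equation}
The function $U^*(x,t)=(R(y),S(y)-\gamma\log|t|)$, where $y=x/\sqrt{|t|}$, solves
$\cP(U^*)=0$ for $t<0$. By Theorem \ref{thm.prof}, $U_1^*$ is bounded away from zero, and
\begin{equation}\label{3.Ustar}
  \frac{\ell^2}{|t|}|U_1^*-M|+|U_2^*+2\gamma\log\ell|+\ell|\na U^*|
  +\ell^2\big(|\na^2U^*|+|\pa_tU^*|\big)\le C.
\end{equation}
Let $\cL^*=\cL_{U^*}$. The equation $(\pa_t-\cL^*)V=0$ is invariant under parabolic
dilations, and
\begin{equation}\label{3.coeff}
  |\cL^*V-A(M)\Delta V|\le C\big(|t|\ell^{-2}|\na^2V|+\ell^{-1}|\na V|+\ell^{-2}|V|\big).
\end{equation}
We set
$$
  [V]=|\pa_tV|+|\na^2V|+\ell^{-1}|\na V|+\ell^{-2}|V|.
$$
In Steps 2 and 3, we find $p>d+2$ and a linear map $F\mapsto V$ such that
\begin{equation}\label{3.model}
  (\pa_t-\cL^*)V=F\quad\mbox{in }\R^d\times(-1,0),\quad\|[V]\|_p\le C\|F\|_p,
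\end{equation}
where $\|\cdot\|_p$ is the norm of $L^p(\R^d\times(-1,0))$. The initial value $V(-1)$ is
not prescribed; it is part of the construction.

{\em Step 2: Estimates in the self-similar region.} Let $p>d+2$ and $t_1\in(-1,0)$.
By Lemma \ref{lem.mr}(i), the equation in \eqref{3.model} has a unique solution in
$W^{2,1}_p(\R^d\times(-1,t_1))$ for each initial value in $W^{2-2/p,p}(\R^d)$.
Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and $E=L^2(\R^d;e^{-2\langle x\rangle}dx)^2$.
We test the equation with $e^{-2\langle x\rangle}(V_1/U_1^*,\eps V_2)$. As in
\eqref{1.ent}, the terms with $\na V_1\cdot\na V_2$ cancel. The remaining terms of
highest order give $|\na V_1|^2/U_1^*+|\na V_2|^2$, and all coefficients are bounded for
$t\le t_1$. Young's inequality and Gronwall's lemma yield
\begin{equation}\label{3.energy}
  \sup_{-1<t<t_1}\|V(t)\|_E\le C(t_1)\big(\|V(-1)\|_E
  +\|F\|_{L^p(\R^d\times(-1,t_1))}\big).
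\end{equation}
For $F=0$, the map $V(\cdot,-1)\mapsto V(\cdot/2,-1/4)$ therefore extends from
$C_0^\infty$ to a bounded operator $\cT$ on $E$, which does not depend on $p$.

The operator $\cT$ is compact. Indeed, by Lemma \ref{lem.mr}(ii), it maps bounded sets
to sets that are relatively compact in $L^2_{\rm loc}$. The dilation replaces the weight
$e^{-2\langle x\rangle}$ by $e^{-2\langle2x\rangle}$, which makes the tails uniformly
small. In particular, the spectrum of $\cT$ is countable. We fix $p>d+2$ such that
$$
  \cT_\beta:=2^\beta\cT,\quad\mbox{where }\beta=2-\frac{d+2}{p},
$$
has no spectrum on the unit circle. Let $\Pi$ be the spectral projection associated with
the eigenvalues of $\cT_\beta$ outside the unit disc; it has finite rank. As
$C_0^\infty$ is dense in $E$, there is a finite-dimensional space
$\mathcal D\subset C_0^\infty(\R^d)^2$ that $\Pi$ maps isomorphically onto $\Pi E$.

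Let $V$ be the solution with right-hand side $F$ and initial value in $\mathcal D$.
For integers $i\ge0$, we set
$$
  V^i(x,t)=2^{i\beta}V(2^{-i}x,4^{-i}t),\quad
  F^i(x,t)=2^{i(\beta-2)}F(2^{-i}x,4^{-i}t).
$$
Then $(\pa_t-\cL^*)V^i=F^i$. By the choice of $\beta$, the numbers
$f_i=\|F^i\|_{L^p(\R^d\times(-1,-1/4))}$ satisfy $\sum_if_i^p=\|F\|_p^p$. By
\eqref{3.energy}, the values $Y_i=V^i(\cdot,-1)$ obey the recursion
$$
  Y_{i+1}=\cT_\beta Y_i+Z_i,\quad\|Z_i\|_E\le Cf_i,
$$
where $Z_i$ depends linearly on $F$ and does not depend on $Y_0$. We choose the initial
value $Y_0\in\mathcal D$ such that $\Pi Y_0=-\sum_{l\ge0}\cT_\beta^{-l-1}\Pi Z_l$.
It depends linearly on $F$, and $\|Y_0\|_E\le C\|F\|_p$. Then
$$
  Y_i=\cT_\beta^i(I-\Pi)Y_0+\sum_{l<i}\cT_\beta^{i-l-1}(I-\Pi)Z_l
  -\sum_{l\ge i}\cT_\beta^{i-l-1}\Pi Z_l.
$$
All these powers of $\cT_\beta$ decay geometrically on the respective subspaces.
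Young's inequality for sequences gives $\sum_i\|Y_i\|_E^p\le C\|F\|_p^p$.

Let $\Lambda\ge1$ and $i\ge1$. Estimate \eqref{3.energy} for $V^{i-1}$ with $t_1=-1/16$
bounds $V^i$ in $L^2(B_{3\Lambda}\times(-4,-1/4))$. Hence, by Lemma \ref{lem.mr}(ii),
$$
  \|V^i\|_{W^{2,1}_p(B_{2\Lambda}\times(-1,-1/4))}
  \le C(\Lambda)\big(\|Y_{i-1}\|_E+f_{i-1}+f_i\big).
$$
For $i=0$, this norm is at most $C\|F\|_p$ by Lemma \ref{lem.mr}(i), since all norms on
$\mathcal D$ are equivalent. Scaling back and summing the $p$th powers, we arrive at
\begin{equation}\label{3.inner}
  \big\|[V]\mathbf 1_{\{|x|\le2\Lambda\sqrt{|t|}\}}\big\|_p\le C(\Lambda)\|F\|_p.
\end{equation}

{\em Step 3: Estimates in the exterior region.} Let $\Lambda$ be so large that all
elements of $\mathcal D$ are supported in $B_\Lambda$. Let $\psi$ be smooth with
$\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$, and set
$\widetilde V=\psi(|x|/(\Lambda\sqrt{|t|}))V$. Then $\widetilde V(-1)=0$, and
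\eqref{3.inner} shows that
$$
  \|(\pa_t-\cL^*)\widetilde V\|_p\le C(\Lambda)\|F\|_p.
$$
We fix $t_1<0$, and in this paragraph we take all norms in $L^p(\R^d\times(-1,t_1))$.
Then $X=\|\pa_t\widetilde V\|+\|\na^2\widetilde V\|$ is finite. For each $x$, the function
$\widetilde V(x,\cdot)$ vanishes up to time $\max\{-1,-|x|^2/\Lambda^2\}$. The Poincar\'e
inequality in time gives
$$
  \||x|^{-2}\widetilde V\|\le\Lambda^{-2}X.
$$
The interpolation inequality for first derivatives, rescaled to dyadic annuli, then gives
$$
  \||x|^{-1}\na\widetilde V\|\le C\Lambda^{-1}\|\na^2\widetilde V\|
  +C\Lambda\||x|^{-2}\widetilde V\|\le C\Lambda^{-1}X.
$$
Moreover, $|t|\ell^{-2}\le\Lambda^{-2}$ on the support of $\widetilde V$. We deduce from
\eqref{3.coeff} and Lemma \ref{lem.mr}(iii) that
$$
  X\le C\|(\pa_t-A(M)\Delta)\widetilde V\|\le C(\Lambda)\|F\|_p+C\Lambda^{-1}X,
$$
where $C$ is independent of $\Lambda$ and $t_1$. For large $\Lambda$, the last term can be
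absorbed. Letting $t_1\to0$, we obtain $\|[\widetilde V]\|_p\le C\|F\|_p$. Together with
\eqref{3.inner}, this proves \eqref{3.model}.

Since $p>d+2$, the parabolic Sobolev embedding shows that $V$ is Lipschitz continuous in
$B_1\times(-1,0)$ with respect to the parabolic distance. As $\ell^{-2}V\in L^p$ and
$\ell^{-2}\notin L^p$ near the origin, we have $V(0,0)=0$. Therefore,
\begin{equation}\label{3.sup}
  \ell^{-1}|V|+|\na V|\le C\|F\|_p\quad\mbox{in }B_1\times(-1,0).
\end{equation}

{\em Step 4: The linearized problem in $\Omega$.} Let $a\in(0,1/4)$ satisfy
$\overline{B_{2a}}\subset\Omega$. Let $0\le\chi\le1$ be smooth, equal to one in $B_1$,
and supported in $B_2$, and set $\chi_i(x)=\chi(2^ix/a)$. With
$\bar U=(\delta\bar\rho,\bar c)$, we define the approximate solution
$$
  W=\chi_0U^*+(1-\chi_0)\bar U.
$$
It satisfies the boundary conditions. By \eqref{3.Ustar}, for $-a^2<t<0$,
\begin{equation}\label{3.close}
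  \|W(t)-\bar U\|_{W^{1,q}(\Omega)}\le Ca^{d/q-1}|\log a|,
\end{equation}
with $C$ independent of $a$. Moreover, if $a$ is small, both components of $W$ have a
positive lower bound for these times. We fix $a$ so small that, in addition, the
right-hand side of \eqref{3.close} is less than $\frac12\zeta\min\{1,\delta\}$.

Let $0<2T<a^2$ and $\Omega_T=\Omega\times(-2T,0)$. In the following, constants are
independent of $T$. We introduce the norm
$$
  \|V\|_*=\|\pa_tV\|_{L^p(\Omega_T)}+\|\na^2V\|_{L^p(\Omega_T)}
  +\|\na V\|_{L^\infty(\Omega_T)}+\|\ell^{-1}V\|_{L^\infty(\Omega_T)}.
$$
We claim that for small $T$, there is a linear map $F\mapsto V=\mathcal MF$ on
$L^p(\Omega_T)$ such that
\begin{equation}\label{3.right}
  (\pa_t-\cL_W)V=F\mbox{ in }\Omega_T,\quad\na V\cdot\nu=0\mbox{ on }\pa\Omega,\quad
  \|V\|_*\le C\|F\|_{L^p(\Omega_T)}.
\end{equation}
We extend $F$ by zero. Let $V'$ be the solution \eqref{3.model} with right-hand side
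$\chi_2F$. The function $W''=(1-\chi_4)W+\chi_4\bar U$ equals $W$ outside $B_{a/8}$ and
$\bar U$ in $B_{a/16}$. By \eqref{3.Ustar}, Lemma \ref{lem.mr}(i) applies to $\cL_{W''}$ in
$\Omega\times(-1,0)$. Let $V''$ solve
$$
  (\pa_t-\cL_{W''})V''=(1-\chi_2)F,\quad\na V''\cdot\nu=0\mbox{ on }\pa\Omega,\quad
  V''(-1)=0.
$$
Then $V''$ and $\na V''$ are bounded by $C\|F\|_{L^p(\Omega_T)}$. We set
$$
  \mathcal M_0F=\chi_1V'+(1-\chi_3)V''.
$$
By \eqref{3.model} and \eqref{3.sup}, $\|\mathcal M_0F\|_*\le C\|F\|_{L^p(\Omega_T)}$.
We have $W=U^*$ on the support of $\chi_1$ and $W=W''$ on the support of $1-\chi_3$.
Furthermore, $\chi_1\chi_2+(1-\chi_3)(1-\chi_2)=1$. Hence
$$
  (\pa_t-\cL_W)\mathcal M_0F=F+\mathcal EF,
$$
where $\mathcal EF$ collects the commutators with $\chi_1$ and $\chi_3$. They are
supported away from $x=0$ and contain at most first derivatives of $V'$ and $V''$.
Thus $|\mathcal EF|\le C\|F\|_{L^p(\Omega_T)}$ pointwise, and the operator norm of
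$\mathcal E$ in $L^p(\Omega_T)$ is at most $CT^{1/p}$. For small $T$, the map
$\mathcal M=\mathcal M_0(I+\mathcal E)^{-1}$ satisfies \eqref{3.right}.

{\em Step 5: The nonlinear problem.} By \eqref{3.lin}, the function $U=W+\mathcal MF$
solves \eqref{3.eq} if $F$ is a fixed point of
$$
  \Phi(F)=f(W+V)-\cP(W)-\diver(V_1\na V_2)e_1,\quad V=\mathcal MF.
$$
The term $\cP(W)$ vanishes for $x\in B_a$ and is bounded elsewhere, while
$|f(W)|\le C(1+|\log\ell|)$. Therefore,
$$
  e(T):=\|\Phi(0)\|_{L^p(\Omega_T)}+T\to0\quad\mbox{as }T\to0.
$$
Let $F$ and $\widetilde F$ belong to the ball of radius $2e(T)$ in $L^p(\Omega_T)$.
For small $T$, \eqref{3.right} shows that the first components of $W+\mathcal MF$ and
$W+\mathcal M\widetilde F$ stay in a fixed compact subset of $(0,\infty)$. There, $f$ is
Lipschitz continuous. The quadratic term is controlled by the bilinear estimate
$$
  \|\diver(V_1\na\widetilde V_2)\|_{L^p(\Omega_T)}\le C\|V\|_*\|\widetilde V\|_*.
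$$
It follows that
$$
  \|\Phi(F)-\Phi(\widetilde F)\|_{L^p(\Omega_T)}
  \le C\big(T^{1/p}+e(T)\big)\|F-\widetilde F\|_{L^p(\Omega_T)}.
$$
For small $T$, the map $\Phi$ is a contraction of this ball into itself. We obtain a
solution $U=W+V$ to \eqref{3.eq} in $\Omega_T$ that satisfies the boundary conditions, with
\begin{equation}\label{3.V}
  \ell^{-1}|V|+|\na V|\le Ce(T)\quad\mbox{in }\Omega_T.
\end{equation}

{\em Step 6: End of the proof.} For every $t_1<0$, the solution $U$ belongs to
$W^{2,1}_p(\Omega\times(-2T,t_1))$ with $p>d+2$, and $U_1$ is positive. Hence $U$ and
$\na U$ are H\"older continuous, and parabolic regularity
(\cite[Chapter VII]{LSU68}, \cite{Ama93}) shows that $U$ is smooth in
$\overline\Omega\times(-2T,0)$. We define
$$
  (\rho,c)(x,t)=\big(U_1/\delta,U_2\big)(x,t-T),\quad0\le t<T,
$$
and $(\rho^0,c^0)=(\rho,c)(0)$. If $T<\zeta$ is sufficiently small, \eqref{3.close} and
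\eqref{3.V} imply that these initial data are positive and within distance $\zeta$ of
$(\bar\rho,\bar c)$ in $W^{1,q}(\Omega)$. Properties (i) and (ii) follow from
\eqref{3.Ustar} and \eqref{3.V}, since $W=U^*$ in $B_a$. By (ii), $c(x_0,t)\to\infty$, and
$\delta\rho(x_0+y\sqrt{T-t},t)\to R(y)$ for every $y\in\R^d$ as $t\to T$. As
$R(0)\le1<M$, the function $R$ is not constant, so $\rho$ has no limit at $(x_0,T)$.
This finishes the proof.


\section{The two-dimensional case}\label{sec.low}

The heuristic argument in the Introduction suggests that the restriction $d\ge5$ is
inherent in the mechanism. In two dimensions, radial profiles can be excluded rigorously.

\begin{proposition}\label{prop.2d}
Let $d=2$, $\eps>0$, and $\gamma\in\R$. Let $(R,S)$ be a smooth radially symmetric
solution to \eqref{1.prof} such that $R\ge0$ has a finite limit $M$ at infinity and
$\na(R,S)$ grows at most polynomially. Then $\gamma=0$, and $R$ and $S$ are constant.
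\end{proposition}

\begin{proof}
Since $n=0$, equations \eqref{2.tilde} form a homogeneous linear system for
$(\widetilde J,\widetilde K)$. As $s\to\infty$, its coefficient matrix converges to
$$
  \frac{1}{1+M}\begin{pmatrix}1&M\\-\eps&\eps\end{pmatrix},
$$
whose eigenvalues have positive real parts. A quadratic Lyapunov function for this matrix
shows that every nonzero solution grows exponentially. Hence
$\widetilde J=\widetilde K=0$, which means that $R'=0$ and $sS'=-\gamma$.
The limit $s\to0$ gives $\gamma=0$.
\end{proof}

The proposition does not exclude singularities of other types. Whether all smooth
solutions to \eqref{1.eq}--\eqref{1.bic} with $\alpha=1$ and $d\le4$ are global
remains open.


\begin{appendix}
\section{Auxiliary results}\label{sec.tech}

\begin{lemma}[Weights]\label{lem.w}
Let $n\ge3/2$, $0<b\le7$, and $0<\theta<\pi/2$, and let $w$, $h$, $g$ be as in Step 3 of
Section \ref{sec.prof}. Then $w$ is increasing, $t^{1-n}w(t)$ is decreasing,
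$$
  \max\{1,t^{n-1}/\Gamma(n)\}\le w(t)\le e^t,\quad h(t)\le nb^nt^{-n}w(t),
$$
and \eqref{2.weights} holds with an absolute constant.
\end{lemma}

\begin{proof}
The monotonicity properties and the lower bounds for $w$ follow from the definition.
The upper bound follows from
$w(t)=e^t\Gamma(n)^{-1}\int_t^\infty e^{-v}v^{n-1}dv$. Inserting
$w(v)\le(v/t)^{n-1}w(t)$ in the definition of $h$ gives the bound for $h$. Consequently,
$h(2b)\le n2^{-n}e^{14}\le C/n$ and $h(b)\le h(2b)+e^{14}$. As $h$ is decreasing and
$b^n/(\Gamma(n)t)\le7^{n-1}/\Gamma(n)\le C/n$ for $t\ge b$, the first inequality in
\eqref{2.weights} follows. Next, an integration by parts shows that
\begin{align*}
  \int_0^\infty e^{-v}w(t+v)dv&=\frac1{\Gamma(n)}\int_0^\infty ve^{-v}(t+v)^{n-1}dv\\
  &=\frac1{\Gamma(n)}\int_0^\infty e^{-v}(t+v)^{n-1}\Big(1+\frac{(n-1)v}{t+v}\Big)dv
  \le nw(t).
\end{align*}
Since $gw\le e^{14}+w/n$ and $|\xi+ve^{\ii\theta}|\le|\xi|+v$, the integral in
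\eqref{2.weights} is at most $e^{14}+w(|\xi|)\le Cw(|\xi|)$.
\end{proof}

\begin{lemma}[Linear parabolic systems]\label{lem.mr}
Let $p>d+2$, let $I=(t_0,t_1)$ be a bounded interval, and let $\mathcal O$ be $\R^d$ or a
bounded domain with smooth boundary. Let $\cL=A(u)\Delta+\sum_{i=1}^dD_i\pa_i+D_0$, where
$D_0,\ldots,D_d$ are bounded matrix functions and $u\ge0$ is bounded and uniformly
continuous in $\mathcal O\times I$. If $\mathcal O=\R^d$, assume that $u$ tends to a
constant as $|x|\to\infty$, uniformly in $t$.
\begin{enumerate}[\rm(i)]
\item Let $F\in L^p(\mathcal O\times I)$ and $V^0\in W^{2-2/p,p}(\mathcal O)$, with $V^0=0$
if $\mathcal O$ is bounded. Then the problem $(\pa_t-\cL)V=F$, $V(t_0)=V^0$, and
$\na V\cdot\nu=0$ on $\pa\mathcal O$ has a unique solution in
$W^{2,1}_p(\mathcal O\times I)$, and
$$
  \|V\|_{W^{2,1}_p}\le C\big(\|F\|_{L^p}+\|V^0\|_{W^{2-2/p,p}}\big).
$$
\item If $B'\Subset B\subset\mathcal O$ are balls and $t_0<t'<t_1$, every
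$V\in W^{2,1}_p(B\times I)$ satisfies
$$
  \|V\|_{W^{2,1}_p(B'\times(t',t_1))}
  \le C\big(\|(\pa_t-\cL)V\|_{L^p(B\times I)}+\|V\|_{L^2(B\times I)}\big).
$$
\item If $M\ge0$ and $V\in W^{2,1}_p(\R^d\times I)$ with $V(t_0)=0$, then
$$
  \|\pa_tV\|_{L^p}+\|\na^2V\|_{L^p}\le C\|(\pa_t-A(M)\Delta)V\|_{L^p},
$$
where $C$ is independent of $I$.
\end{enumerate}
\end{lemma}

Statement (i) is the maximal $L^p$ regularity theorem for normally elliptic systems; see
\cite{DHP07} and \cite[Chapter 6]{PrSi16}. The Lopatinskii--Shapiro condition holds for
the Neumann problem because the matrix $|\xi|^2+\lambda A(u)^{-1}$ has no eigenvalue in
$(-\infty,0]$ for $\re\lambda\ge0$ and $(\xi,\lambda)\ne0$. Statement (ii) follows from
(i) by localization and interpolation, and (iii) follows from Mikhlin's multiplier theorem.

\end{appendix}

\end{document}
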